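\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf e}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\graph}{\operatorname{Graph}}

\title[An elementary characterization of the pitchforks]
{An elementary proof of the characterization of pitchfork translators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean curvature flow, translators, entropy, maximum principle.}
\subjclass[2020]{53A10, 53E10.}

\begin{document}

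\begin{abstract}
Gama, Mart\'in and M{\o}ller proved that the pitchforks are the only complete,
embedded, simply connected translators in a slab of $\R^3$ which have entropy
$3$ and contain a vertical line. We give a short proof, based on two explicit
barriers and the topology of the plane. It takes no limits of surfaces and uses
no previous classification of translators.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{translator} we mean a smooth surface $\Sigma\subset\R^3$ with mean
curvature vector
\begin{equation}\label{eq:translator}
\vec H=\ee_3^\perp ,
\end{equation}
so that $t\mapsto\Sigma+t\ee_3$ is a mean curvature flow. We say that $\Sigma$
has \emph{finite width} if it lies between two parallel planes. Its
\emph{entropy}, in the sense of Colding and Minicozzi \cite{CM12}, is
\[
\lambda(\Sigma)=\sup_{p_0\in\R^3,\ \tau>0}\
\frac1{4\pi\tau}\int_\Sigma e^{-|p-p_0|^2/4\tau}\,{\rm d}\Sigma .
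\]

F. Chini \cite{Chi20} showed that a complete, embedded, simply connected
translator of finite width is mean convex when $\lambda(\Sigma)<3$. The
pitchforks of Hoffman, Mart\'in and White \cite{HMW22-1}, recalled in
Section~\ref{sec:pitchforks}, show that this fails at entropy $3$. The main
result of Gama, Mart\'in and M{\o}ller in \cite[Theorems 1.5 and 11.3]{GMM22}
says that, in this class, no other surface of entropy $3$ contains a vertical
line. The purpose of this paper is to give a simpler proof of their theorem, in
the following form.

\begin{Theorem}\label{main}
Suppose that a complete, embedded, simply connected translator
$\Sigma\subset\R^3$ has finite width, contains a vertical line, and satisfies
$\lambda(\Sigma)<4$. Then $\Sigma$ is a vertical plane or a pitchfork. In
particular, if $\lambda(\Sigma)=3$, then $\Sigma$ is a pitchfork.
\end{Theorem}

The proof in \cite{GMM22} begins by determining the shape of $\Sigma$ at
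infinity. This relies on White's compactness theorem \cite{Whi18} and on the
classification of complete translating graphs \cite{HIMW19}, which in turn
rests on the convexity theorem of Spruck and Xiao \cite{SX20}. A blow-down
argument then gives an exact formula for the entropy, Morse--Rad\'o theory
\cite{HMW23} locates the zeros of the mean curvature, and the classification of
semigraphical translators \cite{HMW22-2,MSTW24} identifies the surface. The
same authors have since refined the asymptotic analysis by means of decay
estimates \cite{GMM25,GMM26}. We know of no other proof of the characterization.

None of those results is used here. In particular, the entropy formula is
neither needed nor reproved; one inequality, which follows from Fatou's lemma,
is enough. We show that the part of $\Sigma$ between two distant vertical cross
sections of the slab is a topological polygon with $2k$ sides and with its
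vertices at $z=\pm\infty$. A count of signed intersections with a horizontal
line gives $k=1$ or $k+1\le\lambda(\Sigma)$, so $k\le2$. Unless $\Sigma$ is
flat, the vertical line cuts this polygon into two triangles, and each triangle
projects diffeomorphically onto a rectangle. This produces the boundary value
problem which defines a pitchfork.

Several ideas come from earlier work. The notion of wing, the stabilization of
the number of wings, and the use of a grim reaper to show that their boundaries
are unbounded above are from \cite[Sections 4 and 7]{GMM22}.
Proposition~\ref{count} replaces Theorem 8.2 and Corollary 9.2 of that paper,
where embeddedness enters through a covering argument. Lemma~\ref{barrier} is a
quantitative relative of the bi-halfspace theorem of Chini and M{\o}ller
\cite{CM21}, proved by the penalization which underlies the Omori--Yau
principle. Lemma~\ref{rado} is Rad\'o's classical argument, which was applied to
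translators in \cite{Chi20,HMW22-1}.

\section{The pitchforks}\label{sec:pitchforks}

Let $Z$ be the $z$-axis and let $\rho(x,y,z)=(-x,-y,z)$.

\begin{Definition}\label{def:pitchfork}
Let $u:(0,a)\times\R\to\R$ be a function whose graph is a translator, with
boundary values
\begin{equation}\label{eq:pitchfork}
u(a,y)=+\infty,\qquad
u(0,y)=\begin{cases}+\infty&\text{if }y>0,\\-\infty&\text{if }y<0,\end{cases}
\end{equation}
and such that $\graph[u]\cup Z$ is a smooth surface with boundary. The surface
$\graph[u]\cup Z\cup\rho(\graph[u])$, or its image under any isometry of $\R^3$
preserving the vector $\ee_3$, is called a \emph{pitchfork}.
\end{Definition}

\begin{Remark}
This is the description used in \cite[Section 2]{GMM22}. Such a function exists
if and only if $a\ge\pi$ \cite[Section 12]{HMW22-1}, and for each $a$ it is
unique up to an additive constant \cite[Section 3]{MSTW24}. These facts describe
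the family of pitchforks; they play no role in the arguments below.
\end{Remark}

\subsection*{Notation}
From now on $\Sigma$ is a complete, embedded, simply connected translator of
finite entropy on which $|x|<w$ for some constant $w$. We regard $x,y,z$ as
functions on $\Sigma$. Thus $\{y>t\}$ and similar expressions denote subsets of
$\Sigma$, and closures, boundaries and gradients are taken in $\Sigma$. The
letter $\ell$ always denotes an affine function of $x$ and $y$.

\section{Preliminaries}

Translators are real analytic. A complete translator of finite entropy is
proper \cite{Chi20}: since $|\vec H|\le1$, the areas of its intrinsic unit balls
are bounded below, while the area in each Euclidean ball is finite.

Consider on $\Sigma$ the operator $Lf=\Delta f+\langle\nabla z,\nabla f\rangle$.
From \eqref{eq:translator} and the identity
$|\nabla x|^2+|\nabla y|^2+|\nabla z|^2=2$ we get
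\begin{equation}\label{eq:L}
Lx=Ly=0,\qquad Lz=1,\qquad L(x^2+y^2)=4-2|\nabla z|^2\ge2 .
\end{equation}
In particular $z$ has no maximum, so $\Sigma$ is noncompact. Hence $\Sigma$ is a
properly embedded copy of $\R^2$.

\subsection{A maximum principle in vertical cylinders}

\begin{Lemma}\label{barrier}
Let $U\subset\Sigma$ be an open set on which $1+x^2+y^2\le C$. Given $\ell$, a
point $p\in U$ and $\eps>0$, there is $q\in\p U$ such that
\begin{equation}\label{eq:barrier}
\ell(p)+\eps\,|z(q)-z(p)|\le\ell(q)+\eps C .
\end{equation}
\end{Lemma}

\begin{proof}
Put $\psi(z)=\sqrt{1+(z-z(p))^2}$, so that $L\psi=\psi'+\psi''|\nabla z|^2<2$.
By \eqref{eq:L}, the function
\[
h=\ell+\eps\,(x^2+y^2-\psi)
\]
satisfies $Lh>0$. On $\overline U$ it tends to $-\infty$ as $|z|\to\infty$. By
properness it attains its maximum over $\overline U$, necessarily at a point
$q\in\p U$. Therefore
\[
\ell(p)-\eps\le h(p)\le h(q)\le\ell(q)+\eps(C-1)-\eps\,|z(q)-z(p)|.\qedhere
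\]
\end{proof}

\begin{Corollary}\label{mp}
Let $U\subset\Sigma$ be an open set on which $y$ is bounded.
\begin{enumerate}[\upshape(a)]
\item If $\ell\le0$ on $\p U$, then $\ell\le0$ on $U$.
\item If $\ell\to0$ as $|z|\to\infty$ in $\p U$, then $\ell\to0$ as
$|z|\to\infty$ in $U$.
\end{enumerate}
Moreover:
\begin{enumerate}[\upshape(a)]\setcounter{enumi}{2}
\item If $f=\alpha x+\beta y$ with $\beta\ne0$, then $f$ is unbounded above on
every component of $\{f>t\}$, for every $t\in\R$. In particular, $y$ is
unbounded above and below on $\Sigma$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (a), let $\eps\to0$ in \eqref{eq:barrier}. For (b), fix $\eps$. As $\ell$ is
bounded on $\overline U$, \eqref{eq:barrier} bounds $|z(q)-z(p)|$ independently
of $p$. So $|z(q)|\to\infty$ when $|z(p)|\to\infty$, and
$\limsup\ell(p)\le\eps C$. Now let $\eps\to0$, and repeat with $-\ell$. For (c),
if $f$ were bounded on a component, then so would be $y$, and (a) would give
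$f\le t$ there.
\end{proof}

\subsection{Rad\'o's argument}
For a horizontal unit vector $\nu$, let $f_\nu(p)=\langle p,\nu\rangle$. The
critical points of $f_\nu$ on $\Sigma$ are the points with normal $\pm\nu$.

\begin{Lemma}\label{rado}
Assume that $\Sigma$ is not a plane, and let $p$ be a critical point of
$f=f_\nu$. Then $p$ lies in the closures of two different components of
$\{f>f(p)\}$. Furthermore, any given neighborhood of $p$ contains a critical
point of $f_{\nu'}$ for all $\nu'$ close enough to $\nu$.
\end{Lemma}

\begin{proof}
The function $f$ is analytic and nonconstant, and $Lf=0$. So the leading term of
$f-f(p)$ in normal coordinates at $p$ is a harmonic polynomial of degree
$n\ge2$, say $Ar^n\cos n\theta$ with $A>0$. Thus $p$ is an isolated zero of
$\nabla f$ of index $1-n\ne0$, which gives the last assertion.

Short radial segments in the directions $\theta=0$ and $\theta=2\pi/n$ lie in
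$\{f>f(p)\}$, and those in the directions $\theta=\pm\pi/n$ lie in $\{f<f(p)\}$.
If the first two were in the same component of $\{f>f(p)\}$, then, after
shortening them, we could complete them to a Jordan curve through $p$ on which
$f\ge f(p)$. This curve would bound a disk in $\Sigma$ containing one of the
other two segments, contrary to Corollary~\ref{mp}(a).
\end{proof}

\section{The wings and the polygon between them}

Let $t$ be a regular value of $y$. The slice $\{y=t\}$ contains no closed curve,
because by Corollary~\ref{mp}(a) we would have $y\equiv t$ on the disk that it
bounds. So the slice is a locally finite union of properly embedded copies of
$\R$, and $z\to+\infty$ or $z\to-\infty$ along each of their ends. In the first
case we speak of an \emph{upward end}. The boundary of a component of $\{y>t\}$
is a nonempty union of these curves, and different components have disjoint
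boundaries. Everything in this section also applies with $y$ replaced by $-y$.

\begin{Lemma}\label{upward}
If $t$ is a regular value of $y$ and $W$ is a component of $\{y>t\}$, then some
curve in $\p W$ has an upward end.
\end{Lemma}

\begin{proof}
Suppose not. Only finitely many curves of $\p W$ meet the compact set
$\{y=t,\ z=0\}$, and the others lie in $\{z<0\}$. Hence $z$ is bounded above on
$\p W$.

Apply Lemma~\ref{barrier} with $U=W\cap\{y<t+10\}$, $\ell=-y$ and
$\eps C<10-3\pi$. For each $p$ in the nonempty open set $V=W\cap\{y<t+3\pi\}$ we
get $q\in\p U$ with
\[
y(q)+\eps\,|z(q)-z(p)|\le y(p)+\eps C<t+10 .
\]
So $q\in\p W$ and $|z(q)-z(p)|<10/\eps$. Thus $z$ is bounded above on $V$.

Now put $\theta=(y-t)/3$ and $h=z+3\log\sin\theta$. This function tends to
$-\infty$ at $\p V$ and at infinity in $V$, so it has a maximum in $V$. At that
point $\nabla z=-\cot\theta\,\nabla y$, and hence
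\[
Lh=1-\frac{|\nabla y|^2}{3\sin^2\theta}
  =1-\frac{|\nabla y|^2+|\nabla z|^2}{3}>0,
\]
which is impossible at a maximum.
\end{proof}

Apart from properness, the entropy enters only through the next lemma.

\begin{Lemma}\label{entropy}
If $\{y=t\}$ has at least $m$ upward ends for almost every sufficiently large
$t$, then $\lambda(\Sigma)\ge m$.
\end{Lemma}

\begin{proof}
Let $n(t,s)$ be the number of points in $\{y=t,\ z=s\}$. By hypothesis,
$\liminf_{s\to+\infty}n(t,s)\ge m$ for almost every large $t$. The projection to
the $(y,z)$-plane does not increase area. Taking $p_0=(0,y_0,z_0)$ in the
definition of the entropy and using the area formula, we find
\[
\lambda(\Sigma)\ge\frac{e^{-w^2/4\tau}}{4\pi\tau}
\int_{\R^2}n(y_0+t,z_0+s)\,e^{-(t^2+s^2)/4\tau}\,{\rm d}t\,{\rm d}s .
\]
Let $z_0\to+\infty$, using Fatou's lemma, then $y_0\to+\infty$, and finally
$\tau\to+\infty$.
\end{proof}

For large $c$, the components of $\{y>c\}$ and of $\{y<-c\}$ are called the
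\emph{right} and \emph{left wings}, as in \cite{GMM22}. We now describe the
region $M_c=\{|y|\le c\}$ between them.

\begin{Proposition}\label{polygon}
There is an integer $k\ge1$ with the following property. If $c$ is large enough
and $\pm c$ are regular values of $y$, then $M_c$ is homeomorphic to a closed
disk with $2k$ boundary points removed. Call these points \emph{vertices}, and
the components of $\p M_c$ \emph{sides}. Then:
\begin{enumerate}[\upshape(1)]
\item The boundary of each wing is a single side.
\item At each vertex, either $z\to+\infty$ (an \emph{upper} vertex) or
$z\to-\infty$ (a \emph{lower} vertex). Every side has an upper vertex.
\item If $\ell$ tends to $0$ at a vertex $v$ along both adjacent sides, then
$\ell(p)\to0$ as $p\to v$ in $M_c$.
\item The sides lie alternately in $\{y=c\}$ and in $\{y=-c\}$.
\end{enumerate}
\end{Proposition}

We call such values of $c$ \emph{admissible}. By Sard's theorem, almost every
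large $c$ is admissible.

\begin{proof}
By Corollary~\ref{mp}(c), each component of $\{y>t\}$ contains a component of
$\{y>t'\}$ whenever $t'>t$. So the number of components is nondecreasing in $t$,
and by Lemmas~\ref{upward} and~\ref{entropy} it never exceeds $\lambda(\Sigma)$.
The same holds for $\{y<-t\}$. Hence there is $t_0>0$ such that, for all
$c>t_0$,
\begin{equation}\label{eq:stable}
\text{each component of $\{|y|>t_0\}$ contains exactly one of $\{|y|>c\}$.}
\end{equation}
Choose a compact connected set $K\subset\Sigma$ which meets each of the finitely
many components of $\{|y|>t_0\}$. Let $c>\max_K|y|$, with $\pm c$ regular values.

By Corollary~\ref{mp}(c), every component of $\{y<c\}$ contains a component of
$\{y<-t_0\}$, and so meets $K$. Thus $\{y<c\}$ is connected. Each curve of the
slice $\{y=c\}$ divides the plane $\Sigma$ into two open half-planes. The one
which misses $\{y<c\}$ lies in $\{y>c\}$, since $c$ is a regular value, and so it
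is a right wing. The same reasoning applies on the left. This proves (1), and
shows that $M_c$ is obtained from a plane by deleting finitely many open
half-planes with disjoint closures. By the Schoenflies theorem, $M_c$ is a closed
disk minus finitely many boundary points. It has at least two sides, because
there are both right and left wings.

By properness, $|z|\to\infty$ at each vertex. Vertices have arbitrarily small
connected punctured neighborhoods, so $z$ has a fixed sign near each of them.
Together with Lemma~\ref{upward}, this gives (2).

For (3), cut off a neighborhood of $v$ by a compact arc joining the two adjacent
sides, and apply Corollary~\ref{mp}(b) to its interior.

Finally, suppose that both sides at $v$ lie in $\{y=c\}$. By (3), $y\to c$ at
$v$. Then the two wings bounded by these sides can be joined, near $v$, inside
$\{y>t_0\}$. This contradicts \eqref{eq:stable}. The case of $\{y=-c\}$ is the
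same, so (4) holds. In particular the numbers of right and left wings are equal,
and by \eqref{eq:stable} their common value $k$ does not depend on $c$.
\end{proof}

Being connected and properly embedded, $\Sigma$ separates $\R^3$ into two
regions. We orient $\Sigma$ by the unit normal $N=(N_1,N_2,N_3)$ pointing out of
one of them. Along $\{y=c\}$ the outward conormal of $M_c$ is
$\nabla y/|\nabla y|$, so the oriented tangent of $\p M_c$ is a positive multiple
of
\begin{equation}\label{eq:tangent}
N\times\ee_2=(-N_3,\,0,\,N_1).
\end{equation}
Along $\{y=-c\}$ it is a negative multiple of the same vector.

\begin{Proposition}\label{count}
Either $k=1$, or $k+1\le\lambda(\Sigma)$.
\end{Proposition}

\begin{proof}
Assume that $\lambda(\Sigma)<k+1$. By Lemma~\ref{entropy}, there is an admissible
$c$ for which $\{y=c\}$ has at most $k$ upward ends. Each vertex belongs to
exactly one right side and one left side, so $M_c$ has at most $k$ upper
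vertices. As every side has an upper vertex, every side has exactly one. Hence
upper and lower vertices alternate around $\p M_c$. Since right and left sides
alternate too, the oriented right sides either all run from $z=-\infty$ to
$z=+\infty$, or all run the opposite way.

Let $s$ be a regular value of $z$ on the slice $\{y=c\}$. Counting with sign the
crossings of the height $s$ by the right sides, we get from \eqref{eq:tangent}
that
\[
\sum_{p\in\{y=c,\ z=s\}}\operatorname{sign}N_1(p)=\pm k .
\]
These are the points where the straight line $\R\times\{(c,s)\}$ crosses
$\Sigma$, and it does so transversally. The line alternately enters and leaves
the region bounded by $\Sigma$, so the signs of $N_1$ alternate along it.
Therefore the sum is $0$ or $\pm1$, and $k=1$.
\end{proof}

\section{Characterization of the pitchforks}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $\Sigma$ is not a plane; this is automatic if $\lambda(\Sigma)=3$,
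as planes have entropy $1$. A slab which contains a vertical line is vertical.
So, after a translation and a rotation about $Z$, we have $Z\subset\Sigma$ and
$|x|<w$ on $\Sigma$, and the preceding sections apply. Since
$\lambda(\Sigma)<4$, Proposition~\ref{count} gives $k\le2$.

The translators $\Sigma$ and $\rho(\Sigma)$ are tangent along $Z$. They therefore
coincide, by uniqueness in the analytic Cauchy problem (this is Schwarz
reflection). The rotation $\rho$ reverses the conormal of $Z$, so it exchanges
the two components $\Sigma_1$ and $\Sigma_2$ of $\Sigma\setminus Z$.

For admissible $c$, the line $Z$ runs through the interior of $M_c$ from a lower
vertex $v_-$ to an upper vertex $v_+$. It cuts $M_c$ into two polygons which are
exchanged by $\rho$, so each of them contains $k$ consecutive sides of $M_c$.
Since $k\le2$ and the sides alternate,
\begin{equation}\label{eq:half}
\text{each $\Sigma_i$ contains at most one right wing and at most one left wing.}
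\end{equation}

\begin{Claim}\label{cl:normal}
$N_3\ne0$ on $\Sigma\setminus Z$.
\end{Claim}

Otherwise some $f=f_\nu$ has a critical point $p$, say in $\Sigma_1$. By the last
part of Lemma~\ref{rado} we may assume that $\nu\ne\pm\ee_1$. Changing the sign
of $\nu$ if necessary, we may also assume that $f(p)\ge0$. The same lemma gives
two components of $\{f>f(p)\}$ with $p$ in their closures. They miss $Z$, where
$f=0$, and so they lie in $\Sigma_1$.

Suppose that $\langle\nu,\ee_2\rangle>0$. Since $x$ is bounded, we can take $c$
so large that $\{y>c\}\subset\{f>f(p)\}$. By Corollary~\ref{mp}(c), each of the
two components meets $\{y>c\}$, and hence contains a right wing. If
$\langle\nu,\ee_2\rangle<0$, each contains a left wing for the same reason. Both
cases contradict \eqref{eq:half}, and the claim follows.

By \eqref{eq:tangent} and Claim~\ref{cl:normal}, $x$ is strictly monotone on each
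side of $M_c$. So it has two different limits at the two ends of that side.

\begin{Claim}\label{cl:limit}
At each vertex $v$ of $M_c$, the function $x$ has a limit $x(v)$.
\end{Claim}

Let $g_v:\R\to\R$ be the affine function such that $g_v(\pm c)$ is the limit of
$x$ at $v$ along the adjacent side in $\{y=\pm c\}$. By
Proposition~\ref{polygon}(3),
\begin{equation}\label{eq:affine}
x-g_v(y)\to0\quad\text{at }v .
\end{equation}
Let $c'>c$ be admissible. Small punctured neighborhoods of $v$ in $M_c$ are
connected and leave every compact set, so they converge to a single vertex $v'$
of $M_{c'}$. Evaluating \eqref{eq:affine} for $v'$ along the two sides of $M_c$
at $v$, we get $g_{v'}(\pm c)=g_v(\pm c)$. Hence $g_v=g_{v'}$, and
$|g_v(c')|\le w$. As $c'$ can be arbitrarily large, $g_v$ is constant. This
proves the claim.

Since $Z$ runs into $v_\pm$, we have $x(v_\pm)=0$. So no side joins $v_-$ to
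$v_+$, which rules out $k=1$. Thus $k=2$, and
\[
T_c=\Sigma_1\cap\{|y|<c\}
\]
is the interior of a triangle with vertices $v_-$, $v_+$ and a third vertex $v$.
Its boundary consists of $Z$ and of two sides $\gamma_\pm$ joining $v_\pm$ to
$v$. The vertex $v$ is an upper one, because $\gamma_-$ must have an upper
vertex, and $a:=x(v)$ is nonzero. Reflecting in the planes $x=0$ and $y=0$ if
necessary, we may assume, for one fixed admissible $c$, that $a>0$ and
$\gamma_\pm\subset\{y=\pm c\}$.

\begin{Claim}\label{cl:graph}
The projection $\Pi(x,y,z)=(x,y)$ maps $T_c$ diffeomorphically onto the rectangle
$R_c=(0,a)\times(-c,c)$.
\end{Claim}

By the monotonicity of $x$ on $\gamma_\pm$, we have $0\le x\le a$ on $\p T_c$.
The same holds on $T_c$ by Corollary~\ref{mp}(a). By Claim~\ref{cl:normal}, $\Pi$
is a local diffeomorphism on $T_c$, so $\Pi(T_c)$ is open and lies in $R_c$. A
sequence which leaves every compact subset of $T_c$ has a subsequence tending to
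a point of $Z\cup\gamma_-\cup\gamma_+$ or to one of the three vertices. Along it,
$x\to0$, or $x\to a$, or $|y|\to c$. Hence $\Pi:T_c\to R_c$ is proper, and so it
is a covering map. As $T_c$ is connected and $R_c$ is simply connected, the claim
follows.

For every admissible $c'>c$, the same argument shows that $T_{c'}$ is a graph
over a rectangle $I\times(-c',c')$. Since $T_c=T_{c'}\cap\{|y|<c\}$, we have
$I=(0,a)$. Therefore $\Sigma_1$ is the graph of a smooth function
$u:(0,a)\times\R\to\R$.

It remains to read off the boundary values. Fix $y_0\in\R$ and work in a triangle
$T_{c'}$ with $c'>|y_0|$. As $(x,y)\to(a,y_0)$, the corresponding point of the
graph can accumulate only at the third vertex, so $u\to+\infty$. As
$(x,y)\to(0,y_0)$ with $y_0\ne0$, it can accumulate only at the two ends of $Z$,
so $|u|\to\infty$. By continuity, $u$ then has a fixed sign on a small half-disk
centered at $(0,y_0)$. This sign is locally constant in $y_0$, hence constant for
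$y_0>0$ and for $y_0<0$. The curves $\gamma_\pm$ show that it is positive for
$y_0=c$ and negative for $y_0=-c$. Thus $u$ satisfies \eqref{eq:pitchfork}, and
\[
\Sigma=\graph[u]\cup Z\cup\rho(\graph[u])
\]
is a pitchfork.
\end{proof}

\begin{Remark}
The vertical line was used only in this section. If $\Sigma$ lies in a vertical
slab and $\lambda(\Sigma)<3$, then Proposition~\ref{count} gives $k=1$. The proof
of Claim~\ref{cl:normal}, with $\Sigma$ in place of $\Sigma_1$, then shows that
$\Sigma$ is a plane or has nowhere vanishing mean curvature. This recovers the
mean convexity proved in \cite{Chi20}.
\end{Remark}

\end{document}
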